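\documentclass[11pt]{article}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bh}{{\bm h}}
\newcommand{\be}{{\bf e}}

\title{Linking Rigid Bodies Along Coordinate Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulze and Tanigawa characterized the infinitesimally rigid body-bar and
body-hinge frameworks that are generic with respect to a point group
$\Z/2\Z\times\dots\times\Z/2\Z$ by a packing condition on signed quotient
graphs. We give a simpler proof of their theorems, using only linear algebra.

A bar or a hinge confines the relative velocity of two bodies to a subspace.
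We observe that these subspaces can be replaced, one at a time, by coordinate
subspaces without increasing the dimension of the space of motions of a given
symmetry type. The equations of motion then separate, and the necessity and
the sufficiency of the packing condition can be read off together. Hinges are
not converted into bars, and no theorem on matroids is needed. The same
argument applies to every finite Abelian point group that acts freely on the
bodies and on the bars or hinges.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Molecules and mechanical linkages are often modeled as rigid bodies joined by
bars or hinges, because the generic rigidity of such structures can be decided
from the underlying graph. Put $D=\binom{d+1}{2}$. Tay~\cite{Tay84} proved that
a generic body-bar framework in $\R^d$ is infinitesimally rigid exactly when
its graph has $D$ edge-disjoint spanning trees. Tay~\cite{Tay89} and
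Whiteley~\cite{Wh88} showed that the same criterion holds for body-hinge
frameworks once every edge is taken $D-1$ times.

A symmetric structure is not generic, and it may have motions that these
criteria do not predict. Tanigawa~\cite{Tan15} characterized the body-bar
frameworks with no nontrivial \emph{fully symmetric} motion, for arbitrary
point groups; see \cite{CKST} for recent work on global rigidity in that
setting. Infinitesimal rigidity requires control of the other symmetry types as
well. This was achieved by Schulze and Tanigawa~\cite{ST} for the groups
$\Z/2\Z\times\dots\times\Z/2\Z$. Their main result, \cite[Theorem~5.1]{ST}, is
a symmetric Tay--Whiteley theorem, in which spanning trees give way to
independent sets of $D$ signed graphs on the quotient.

Their proof, the only one we know of, first treats bars by a cycle of three
implications. Explicit kernel vectors of an orbit rigidity matrix show that
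independence implies a counting condition. The matroid union theorem turns the
count into a decomposition of the graph. The decomposition gives a special
position of the bars in which the matrix has full rank. Each hinge is then
replaced by $D-1$ bars, and the special position is shown to come from hinges.

In this paper we replace that route by one observation: \emph{nothing is lost
by passing to the special position}. Each edge confines a relative velocity to
a subspace of a $D$-dimensional space, a hyperplane for a bar and a line for a
hinge. Since every subspace has a complement spanned by basis vectors, any one
constraint can be exchanged for a coordinate subspace without increasing the
dimension of the solution space (Lemma~\ref{lem:exchange}). When all
constraints are coordinate subspaces, the equations split into $D$ scalar
systems, and minimizing the dimension of the solution space \emph{is} the
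packing problem (Proposition~\ref{prop:min}). This gives both directions at
once, for bars and hinges alike. The counting condition plays no part in the
argument, and we derive it afterwards.

Several ingredients are borrowed. Putting bars in coordinate position to prove
sufficiency is the method of White and Whiteley~\cite{WW,Wh88}, which is also
used in \cite{ST}. For bars without symmetry, the converse is visible in the
Laplace expansion of the rigidity determinant in \cite{WW}, and
Lemma~\ref{lem:exchange} may be regarded as a substitute for that expansion
which works for subspaces of any dimension. The splitting of motions by
characters in Section~\ref{sec:sym} is standard and is used in \cite{ST}. Our
derivation of the count is Lov\'asz's argument on generic points of
flats~\cite{Lov}, which Tanigawa applied to body-bar frameworks in
\cite{Tan12,Tan15}. We prove everything that we use.

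Sections~\ref{sec:frameworks} and~\ref{sec:sym} set up the model, and
Section~\ref{sec:coord} contains the exchange argument. We deduce the body-bar
theorem in Section~\ref{sec:bar} and, independently, the body-hinge theorem in
Section~\ref{sec:hinge}. Section~\ref{sec:further} extends both to other
Abelian groups.

\section{Body-bar and body-hinge frameworks}
\label{sec:frameworks}

We recall the usual description of the two models in the exterior algebra.

\subsection{Pl\"ucker coordinates}

Let $\be_1,\dots,\be_{d+1}$ be the standard basis of $\R^{d+1}$, and write
$\hat p=(p,1)$ for $p\in\R^d$. The velocity of a rigid body is an element of
$W=\bigwedge^2\R^{d+1}$. We list the vectors $\be_i\wedge\be_j$ $(i<j)$ as
$w_1,\dots,w_D$ and take them as an orthonormal basis of $W$. A
\emph{coordinate subspace} is the span of some of the $w_k$.

A bar with distinct ends $p,q$ is represented by $\hat p\wedge\hat q\in W$. A
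hinge through affinely independent points $p_1,\dots,p_{d-1}$ is represented
by $\hat p_1\wedge\dots\wedge\hat p_{d-1}$. The Hodge star, a linear map
$\ast:\bigwedge^{d-1}\R^{d+1}\to W$, sends this to a nonzero multiple of
$y\wedge z$, where $y,z$ is a basis of
$\{\hat p_1,\dots,\hat p_{d-1}\}^\perp$.

\subsection{Infinitesimal motions}

Let $G$ be a finite loopless multigraph, whose vertices stand for bodies. A
\emph{body-bar framework} $(G,\bb)$ assigns a bar $\bb(e)$ to each edge, and a
\emph{body-hinge framework} $(G,\bh)$ assigns a hinge $\bh(e)$. The
\emph{constraint space} of $e$ is
\[
 C_e=\bb(e)^\perp \quad\text{for a bar},\qquad
 C_e={\rm span}\{\ast\bh(e)\}\quad\text{for a hinge}.
\]
Its codimension in $W$ is $1$ for a bar and $D-1$ for a hinge. An
\emph{(infinitesimal) motion} is a map $m:V(G)\to W$ such that
$m(u)-m(v)\in C_e$ whenever $e$ joins $u$ and $v$. The framework is
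\emph{infinitesimally rigid} if all its motions are constant, that is, if they
form a space of dimension $D$.

\section{Symmetric frameworks}
\label{sec:sym}

Until Section~\ref{sec:further}, let $\Gamma=\Z/2\Z\times\dots\times\Z/2\Z$
and let $\tau:\Gamma\to O(\R^d)$ be a faithful representation. We choose
orthonormal coordinates in which every $\tau(\gamma)$ is diagonal. Put
$\hat\tau(\gamma)=\tau(\gamma)\oplus1$, and let $T(\gamma)$ be the induced map
on $W$. Then
\[
 T(\gamma)w_k=\tau_k(\gamma)w_k\qquad(1\le k\le D)
\]
for characters $\tau_k:\Gamma\to\{-1,1\}$. For each character $\rho$ of
$\Gamma$ put
\[
 t_\rho=|\{k:\tau_k=\rho\}|
 =\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
   {\rm Trace}\bigl(\rho(\gamma)T(\gamma)\bigr).
\]

\subsection{Quotient gain graphs}

Suppose that $\Gamma$ acts on $G$, \emph{freely on the vertices}; this is
assumed throughout. Let $V$ be a set of representatives of the vertex orbits.
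Each edge orbit has a representative $e$ joining $u$ to $\psi_ev$, where
$u,v\in V$ and $\psi_e\in\Gamma$. Let $E$ consist of one such representative
for each orbit, and regard $e$ as an edge $(u,v)$ with \emph{gain} $\psi_e$.
This defines the \emph{quotient gain graph} $(H,\psi)$, with $H=(V,E)$. Let
$L\subseteq E$ be the set of edges fixed by some $\gamma\neq id$. Such a
$\gamma$ swaps the ends of the edge, so an edge of $L$ is a loop of $H$ with
gain $\gamma$.

A body-bar framework is \emph{$\Gamma$-symmetric} if $\tau(\gamma)$ maps the
end of the bar $e$ on the body $v$ to the end of the bar $\gamma e$ on the body
$\gamma v$, for all $\gamma$ and all incident $e,v$. A body-hinge framework is
\emph{$\Gamma$-symmetric} if the map induced by $\hat\tau(\gamma)$ sends
$\bh(e)$ to $\bh(\gamma e)$; for hinges we assume, as in \cite{ST}, that
$L=\emptyset$. Since $\hat\tau(\gamma)$ is orthogonal, in both cases
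\begin{equation}\label{eq:sym}
 C_{\gamma e}=T(\gamma)C_e .
\end{equation}

\subsection{Splitting the space of motions}

For a character $\rho$, an edge $e=(u,v)\in E$ and $m\in W^V$, put
\[
 \delta_em=m(u)-\rho(\psi_e)T(\psi_e)m(v),
\]
where $\rho$ is suppressed on the left. For any family $C=(C_e)_{e\in E}$ of
subspaces of $W$ let
\[
 M_\rho(C)=\{m\in W^V:\delta_em\in C_e\text{ for all }e\in E\}.
\]

\begin{lemma}\label{lem:split}
The space of motions of a $\Gamma$-symmetric framework with constraint spaces
$C$ is isomorphic to $\bigoplus_\rho M_\rho(C)$. We have
$\dim M_\rho(C)\ge t_\rho$, with equality for all $\rho$ if and only if the
framework is infinitesimally rigid.
\end{lemma}

\begin{proof}
By (\ref{eq:sym}), $\Gamma$ acts on the motions by
$(\gamma m)(v)=T(\gamma)m(\gamma^{-1}v)$. Commuting involutions are
simultaneously diagonalizable, so the space of motions is the direct sum, over
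$\rho$, of the spaces of motions with
$m(\gamma v)=\rho(\gamma)T(\gamma)m(v)$ for all $\gamma$ and $v$. A map with
this property is determined by its values on $V$, which are arbitrary. Its
difference across the edge $\gamma e$ is $\rho(\gamma)T(\gamma)\delta_em$, so
by (\ref{eq:sym}) it is a motion exactly when its restriction to $V$ lies in
$M_\rho(C)$. Finally, $M_\rho(C)$ contains the constant map $w_k$ whenever
$\tau_k=\rho$, and $\sum_\rho t_\rho=D$.
\end{proof}

\subsection{$\Gamma$-regular frameworks}

A $\Gamma$-symmetric framework is \emph{$\Gamma$-regular} if its space of
motions has the least dimension among all $\Gamma$-symmetric realizations of
$G$ of the same kind (bars or hinges).

A symmetric realization is specified by choosing points for each $e\in E$:
$d-1$ points for a hinge, two for a bar outside $L$, and one for a bar in $L$,
which then equals $\hat p\wedge\hat\tau(\psi_e)\hat p$. If we allow arbitrary
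vectors of $\R^{d+1}$ in place of the $\hat p$, requiring only that the wedge
products be nonzero, we speak of a \emph{projective realization}.

\begin{lemma}\label{lem:regular}
For every $\rho$, a $\Gamma$-regular framework minimizes $\dim M_\rho$ among
all projective realizations.
\end{lemma}

\begin{proof}
The space $M_\rho$ is defined by the equations
$\langle\bb(e),\delta_em\rangle=0$, or by the equations
$\delta_em=s_e\,{\ast}\bh(e)$, in which the extra unknowns $s_e\in\R$ are
determined by $m$. The coefficients are polynomials in the chosen vectors.
Hence $\dim M_\rho$ takes its minimum on a dense open set of choices, where a
suitable minor and all the wedge products are nonzero. Take a choice that lies
in all these sets and has all last coordinates nonzero. After rescaling the
vectors, it is an ordinary realization that minimizes every $\dim M_\rho$. A
$\Gamma$-regular framework minimizes $\sum_\rho\dim M_\rho$ by
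Lemma~\ref{lem:split}, so it too minimizes every term.
\end{proof}

\section{Coordinate constraint spaces}
\label{sec:coord}

In this section $(H,\psi)$ is any graph $H=(V,E)$ with gains in $\Gamma$, and
the character $\rho$ is fixed. We compute the minimum of $\dim M_\rho(C)$ when
only the dimensions of the subspaces $C_e$ are prescribed.

\subsection{Signed graphs}

For $1\le k\le D$ give each edge the sign
$\sigma_k(e)=\rho(\psi_e)\tau_k(\psi_e)$. (These are the labeling functions
$\psi_{\bm g}^{i,j}$ of \cite{ST}.) If we write $m=\sum_kx_kw_k$ with
$x_k\in\R^V$, then the $k$-th coordinate of $\delta_em$, for $e=(u,v)$, is
\begin{equation}\label{eq:form}
 x_k(u)-\sigma_k(e)x_k(v).
\end{equation}
For $F\subseteq E$, let $r_k(F)$ be the rank of the linear forms
(\ref{eq:form}) with $e\in F$, and let $V(F)$ be the set of vertices incident
with $F$. A cycle, possibly a loop or a pair of parallel edges, is
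\emph{$k$-negative} if the product of its signs $\sigma_k(e)$ is not $1$. Put
$\alpha_k(F)=1$ if $F$ contains a $k$-negative cycle, and $\alpha_k(F)=0$
otherwise. We call $F$ \emph{$k$-independent} if each of its components has
either no cycle, or exactly one cycle, which is $k$-negative. These are the
independent sets of Zaslavsky's signed-graphic matroid~\cite{Zas}, and the
following lemma is its standard linear representation.

\begin{lemma}\label{lem:signed}
$|V(F)|-r_k(F)$ is the number of components of $F$ without a $k$-negative
cycle. In particular, $r_k(F)=|F|$ if and only if $F$ is $k$-independent.
\end{lemma}

\begin{proof}
Different components involve different variables, so assume that $F$ is
connected. A common zero of the forms on $V(F)$ is determined by its value at
one vertex, and a nonzero value extends consistently exactly when no cycle is
$k$-negative. Thus $r_k(F)=|V(F)|-1+\alpha_k(F)$. This equals $|F|$ exactly
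when $F$ is a tree, or has one cycle and that cycle is $k$-negative.
\end{proof}

An edge set is \emph{$\rho$-decomposable} if it is a disjoint union
$I_1\cup\dots\cup I_D$ with each $I_k$ being $k$-independent. Let
$\nu_\rho(H)$ be the largest size of a $\rho$-decomposable edge set of $H$. For
an integer $c$, let $cH$ be the gain graph with $c$ copies of each edge of $H$.

\subsection{The exchange argument}

\begin{lemma}\label{lem:exchange}
For every family $C=(C_e)_{e\in E}$ of subspaces of $W$ there is a family $C'$
of coordinate subspaces with $\dim C'_e=\dim C_e$ for all $e$ and
$\dim M_\rho(C')\le\dim M_\rho(C)$.
\end{lemma}

\begin{proof}
We replace the subspaces one at a time. Fix $e$, let $N$ be the space of all
$m\in W^V$ that satisfy the constraints at the other edges, and put
$U=\delta_e(N)$. Then
\[
 \dim M_\rho(C)=\dim(N\cap\ker\delta_e)+\dim(U\cap C_e),
\]
and only the last term depends on $C_e$. Order $w_1,\dots,w_D$ so that the
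first $D-\dim U$ of them span a complement of $U$, and let $C'_e$ be the span
of the first $\dim C_e$ of them. Either $U\cap C'_e=0$ or $U+C'_e=W$. In both
cases $\dim(U\cap C'_e)\le\dim(U\cap C_e)$.
\end{proof}

\begin{proposition}\label{prop:min}
Let $0\le c\le D$. The minimum of $\dim M_\rho(C)$ over all families of
subspaces of codimension $c$ is $D|V|-\nu_\rho(cH)$, and it is attained by
coordinate subspaces.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exchange} we need only consider coordinate subspaces. Put
$E_k=\{e:w_k\notin C_e\}$. Choosing $C$ is then the same as choosing sets
$E_1,\dots,E_D\subseteq E$ such that each edge lies in exactly $c$ of them. The
equations of $M_\rho(C)$ say that (\ref{eq:form}) vanishes for all $k$ and all
$e\in E_k$. Different $k$ involve different variables, so
\[
 \dim M_\rho(C)=D|V|-\sum_kr_k(E_k).
\]
It remains to see that the maximum of this sum is $\nu_\rho(cH)$. By
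Lemma~\ref{lem:signed}, $r_k(E_k)$ is the largest size of a $k$-independent
subset of $E_k$. Such subsets, one for each $k$, use each edge at most $c$
times, and so give a $\rho$-decomposable set in $cH$. Conversely, the parts
$I_k$ of a $\rho$-decomposable set in $cH$ can be viewed as subsets of $E$,
since no $I_k$ contains two copies of an edge. Each edge lies in at most $c$ of
them, so they can be enlarged to sets $E_k$ as above, and then
$r_k(E_k)\ge|I_k|$.
\end{proof}

\subsection{The counting condition}

The next lemma serves only to restate decomposability as a count. It is a
special case of the matroid union theorem (see \cite{Ox}), but it also follows
quickly from Proposition~\ref{prop:min} by the argument of \cite{Lov}.

\begin{lemma}\label{lem:count}
The edge set $E$ is $\rho$-decomposable if and only if every nonempty
$F\subseteq E$ satisfies
\begin{equation}\label{eq:count}
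 |F|\le D|V(F)|-D+\sum_{k=1}^D\alpha_k(F).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signed}, the right side of (\ref{eq:count}) is at least
$\sum_kr_k(F)$, with equality for connected $F$. Since each $r_k$ is additive
over components, the condition says that $|F|\le\sum_kr_k(F)$ for all $F$.
This holds if $E$ has a decomposition $I_1,\dots,I_D$, because
$|F\cap I_k|\le r_k(F)$.

Conversely, assume the condition. Take vectors $b_e\in W$ $(e\in E)$ whose
coordinates are algebraically independent over $\mathbb Q$, and consider the
linear forms $m\mapsto\langle b_e,\delta_em\rangle$. Suppose that $F$ indexes a
minimal dependent set of them, and let $N$ be the common kernel of this set,
which has codimension $|F|-1$. For $e\in F$, the space $N$ is already defined
by the forms of $F\setminus\{e\}$. It therefore has a basis with coordinates in
the field generated by the coordinates of the $b_f$ with $f\ne e$. For $m$ in
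this basis, $\langle b_e,\delta_em\rangle=0$ forces $\delta_em=0$. Hence $N$
lies in $\bigcap_{e\in F}\ker\delta_e$, which has codimension $\sum_kr_k(F)$.
This gives $\sum_kr_k(F)\le|F|-1$, a contradiction.

So the forms are independent, and the hyperplanes $C_e=b_e^\perp$ give
$\dim M_\rho(C)=D|V|-|E|$. Proposition~\ref{prop:min} with $c=1$ now yields
$\nu_\rho(H)\ge|E|$.
\end{proof}

As $H$ is arbitrary, the lemma applies equally to any set of edges of $cH$.

\section{Combinatorial characterizations for body-bar frameworks}
\label{sec:bar}

We now recover Theorem~4.1 and Corollary~4.3 of \cite{ST}. Let $(G,\bb)$ be a
$\Gamma$-symmetric body-bar framework. Its \emph{orbit rigidity matrix}
$O_\rho$ is the coefficient matrix of the equations
$\langle\bb(e),\delta_em\rangle=0$ $(e\in E)$, so $\ker O_\rho=M_\rho(C)$. Let
$H_\rho$ be obtained from $H$ by deleting the loops $e\in L$ with
$\rho(\psi_e)=-1$.

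\begin{theorem}\label{thm:bar}
Let $(G,\bb)$ be a $\Gamma$-regular body-bar framework and $\rho$ a character.
Then ${\rm rank}\,O_\rho=\nu_\rho(H_\rho)$. In particular, the following are
equivalent:
\begin{description}
\item[(i)] ${\rm rank}\,O_\rho=|E(H_\rho)|$;
\item[(ii)] every nonempty $F\subseteq E(H_\rho)$ satisfies
{\rm(\ref{eq:count})};
\item[(iii)] $E(H_\rho)$ is $\rho$-decomposable.
\end{description}
\end{theorem}

\begin{proof}
If $e\in L$ is a loop at $v$, then $T(\psi_e)\bb(e)=-\bb(e)$, and so
\[
 \langle\bb(e),\delta_em\rangle
 =(1+\rho(\psi_e))\langle\bb(e),m(v)\rangle .
\]
Thus the deleted loops give zero rows, and Proposition~\ref{prop:min} with
$c=1$ shows that ${\rm rank}\,O_\rho\le\nu_\rho(H_\rho)$.

Let $I_1\cup\dots\cup I_D$ be a largest $\rho$-decomposable set in $H_\rho$.
Choose the bar of each $e\in I_k$ to be a nonzero multiple of $w_k$, and the
other bars arbitrarily. This is possible in a projective realization. Indeed,
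only $e\in I_k\cap L$ needs checking. Such a loop has $\sigma_k(e)=-1$ and
$\rho(\psi_e)=1$, so $\tau_k(\psi_e)=-1$. If $w_k=\be_i\wedge\be_j$, it follows
as in \cite{ST} that
$(\be_i+\be_j)\wedge\hat\tau(\psi_e)(\be_i+\be_j)=\pm2w_k$. In this realization
the rows of $I_k$ are nonzero multiples of the forms (\ref{eq:form}), so the
rows of $I_1\cup\dots\cup I_D$ are independent. Lemma~\ref{lem:regular} gives
${\rm rank}\,O_\rho\ge\nu_\rho(H_\rho)$ for $(G,\bb)$. The equivalences follow
by Lemma~\ref{lem:count}.
\end{proof}

Suppose that $(G,\bb)$ is \emph{$\Gamma$-generic}, meaning that the coordinates
of the chosen points are algebraically independent over the field generated by
the entries of the matrices $\tau(\gamma)$. A minor of the equations of motion
then vanishes only if it vanishes identically. So the framework is
$\Gamma$-regular, and it stays so when edge orbits are deleted. By
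Theorem~\ref{thm:bar}, the independent sets of rows of $O_\rho$ are exactly the
$\rho$-decomposable subsets of $E(H_\rho)$. In other words, the row matroid is
the union of the $D$ signed-graphic matroids of $H_\rho$, with the deleted
edges adjoined as matroid loops.

Combining Theorem~\ref{thm:bar} with Lemmas~\ref{lem:split}
and~\ref{lem:count} gives the criterion for rigidity.

\begin{corollary}\label{cor:bar}
A $\Gamma$-regular body-bar framework is infinitesimally rigid if and only if,
for every $\rho$, the graph $H_\rho$ has a set of $D|V|-t_\rho$ edges that is
$\rho$-decomposable or, equivalently, whose nonempty subsets all satisfy
{\rm(\ref{eq:count})}.
\end{corollary}

\section{Body-hinge frameworks}
\label{sec:hinge}

\subsection{Combinatorial characterization}

The following is the main theorem of Schulze and Tanigawa
\cite[Theorem~5.1]{ST}.\footnote{The edge-disjoint subgraphs in the last
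condition of that theorem are to be understood as covering the selected edges,
as in \cite[Theorem~4.1(iii)]{ST}.}

\begin{theorem}\label{thm:hinge}
Let $\Gamma=\Z/2\Z\times\dots\times\Z/2\Z$ act freely on the vertices and edges
of $G$, let $\tau:\Gamma\to O(\R^d)$ be faithful, and let $(G,\bh)$ be a
$\Gamma$-regular body-hinge framework with quotient gain graph $(H,\psi)$. The
following are equivalent:
\begin{description}
\item[(i)] $(G,\bh)$ is infinitesimally rigid;
\item[(ii)] for every character $\rho$, the graph $(D-1)H$ has a set of
$D|V|-t_\rho$ edges whose nonempty subsets all satisfy {\rm(\ref{eq:count})};
\item[(iii)] for every character $\rho$, the graph $(D-1)H$ has disjoint edge
sets $I_1,\dots,I_D$ of total size $D|V|-t_\rho$ such that each component of
$I_k$ has either no cycle, or exactly one cycle, which is $k$-negative.
\end{description}
\end{theorem}

\begin{proof}
The constraint space of a hinge has codimension $D-1$. Every coordinate line is
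the constraint space of a projective hinge, since
$\be_i\wedge\be_j=\pm{\ast}\bigwedge_{l\ne i,j}\be_l$. Hence
Proposition~\ref{prop:min} and Lemma~\ref{lem:regular} give
\[
 \dim M_\rho(C)=D|V|-\nu_\rho\bigl((D-1)H\bigr)
\]
for every $\rho$. By Lemma~\ref{lem:split}, it follows that
$\nu_\rho((D-1)H)\le D|V|-t_\rho$, with equality for all $\rho$ exactly when
$(G,\bh)$ is infinitesimally rigid. This is the equivalence of \textbf{(i)} and
\textbf{(iii)}. That of \textbf{(ii)} and \textbf{(iii)} is
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Example}

Consider a ring of six hinged bodies in $\R^3$, and let $\Gamma=\{id,\gamma\}$
exchange opposite bodies. Then $H$ is a triangle whose gains have product
$\gamma$, and $5H$ has $15$ edges. The triangle is $k$-negative exactly when
$\tau_k\ne\rho$.

If $\tau(\gamma)$ is a half-turn, then $t_\rho=2$ for the trivial character.
Rigidity would need $18-2=16$ edges, so the ring is infinitesimally flexible,
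as expected from Bricard's line-symmetric linkage. If $\tau(\gamma)$ is a
reflection, then $t_\rho=3$ for both characters. In each case $5H$ splits into
three copies of the triangle, used for the $k$ with $\tau_k\ne\rho$, and the
three spanning trees of $H$, used for the other $k$. So a $\Gamma$-regular ring
with this mirror symmetry is infinitesimally rigid.

\section{Further work and applications}
\label{sec:further}

The argument needs a basis of $W$ that diagonalizes the group and consists of
wedge products. Over $\mathbb C$ such a basis exists for every finite Abelian
group $\Gamma$. Take an orthonormal basis $f_1,\dots,f_{d+1}$ of
$\mathbb C^{d+1}$ consisting of common eigenvectors of the $\hat\tau(\gamma)$,
and let $w_1,\dots,w_D$ be the vectors $f_i\wedge f_j$ $(i<j)$. This defines
complex characters $\tau_k$, and we put $t_\rho=|\{k:\tau_k=\rho\}|$ and
$\sigma_k(e)=\rho(\psi_e)^{-1}\tau_k(\psi_e)$. Call a cycle $k$-negative if the
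product of the $\sigma_k(e)$ around it, inverted on backward edges, is not $1$.

\begin{theorem}\label{thm:abelian}
With these definitions, Theorem~\ref{thm:hinge} and Corollary~\ref{cor:bar}
(with $H_\rho=H$) hold for every finite Abelian group that acts freely on the
vertices and edges of $G$.
\end{theorem}

\begin{proof}
Complexify $W$ and the constraint spaces, which does not change the dimension
of the space of motions, and extend $\ast$ linearly and
$\langle\cdot,\cdot\rangle$ bilinearly. Commuting operators of finite order are
simultaneously diagonalizable over $\mathbb C$, so Lemma~\ref{lem:split} holds
with $\rho^{-1}$ in place of $\rho$ in $\delta_e$ and in the proof.
Lemma~\ref{lem:regular} holds with complex vectors allowed in projective
realizations, because a nonzero complex polynomial is nonzero on a dense open
set of real points. The proofs of Section~\ref{sec:coord} are unchanged, except
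that in Lemma~\ref{lem:count} we pair $b_e$ with $\delta_em$ coordinatewise in
the basis $w_k$, and work over the number field generated by the $\sigma_k(e)$.

The bases $(f_i)$ and $(\bar f_i)$ are dual under
$\langle\cdot,\cdot\rangle$. Hence ${\ast}\bigwedge_{l\ne i,j}\bar f_l$ spans
the coordinate line of $f_i\wedge f_j$, and $(\bar f_i\wedge\bar f_j)^\perp$ is
the complementary coordinate hyperplane. So all coordinate lines and
hyperplanes are constraint spaces of complex projective hinges and bars. The
proof of Theorem~\ref{thm:hinge} now applies, with $c=D-1$ for hinges and
$c=1$ for bars.
\end{proof}

For a non-Abelian point group the equations no longer separate into scalar
systems, and our method does not give a packing condition. We have also not
treated bodies or hinges that are fixed by a nontrivial symmetry. A fixed hinge
is confined to special positions, so an exchange argument for it would have to
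stay within those positions.

\begin{thebibliography}{99}

\bibitem{CKST}
J.~Cruickshank, Cs.~Kir\'aly, B.~Schulze and S.~Tanigawa, \emph{On unique
realisations of graphs under symmetry constraints}, preprint,
arXiv:2611.32559, 2026.

\bibitem{Lov}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial
Surveys, Academic Press, 1977, 45--86.

\bibitem{Ox}
J.~Oxley, \emph{Matroid Theory}, 2nd edition, Oxford University Press, 2011.

\bibitem{ST}
B.~Schulze and S.~Tanigawa, \emph{Linking rigid bodies symmetrically},
European J. Combin. \textbf{42} (2014), 145--166; arXiv:1402.0039.

\bibitem{Tan12}
S.~Tanigawa, \emph{Generic rigidity matroids with Dilworth truncations},
SIAM J. Discrete Math. \textbf{26} (2012), 1412--1439.

\bibitem{Tan15}
S.~Tanigawa, \emph{Matroids of gain graphs in applied discrete geometry},
Trans. Amer. Math. Soc. \textbf{367} (2015), 8597--8641.

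\bibitem{Tay84}
T.-S.~Tay, \emph{Rigidity of multi-graphs I: Linking rigid bodies in
$n$-space}, J. Combin. Theory Ser.~B \textbf{36} (1984), 95--112.

\bibitem{Tay89}
T.-S.~Tay, \emph{Linking $(n-2)$-dimensional panels in $n$-space II:
$(n-2,2)$-frameworks and body and hinge structures}, Graphs Combin. \textbf{5}
(1989), 245--273.

\bibitem{WW}
N.~White and W.~Whiteley, \emph{The algebraic geometry of motions of
bar-and-body frameworks}, SIAM J. Algebraic Discrete Methods \textbf{8} (1987),
1--32.

\bibitem{Wh88}
W.~Whiteley, \emph{The union of matroids and the rigidity of frameworks},
SIAM J. Discrete Math. \textbf{1} (1988), 237--255.

\bibitem{Zas}
T.~Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. \textbf{4} (1982),
47--74.

\end{thebibliography}
\end{document}
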